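\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\vol}{\mathbf{vol}}
\newcommand{\ric}{\mathbf{Rc}}
\newcommand{\Rm}{\mathbf{Rm}}
\newcommand{\e}{\epsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[The optimal curvature constant in MCP]{On the optimal curvature constant in the measure contraction property of Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P.~W.~Y.~Lee showed that a weakly Sasakian manifold of dimension $2n+1$ satisfies $MCP(0,2n+3)$ if its holomorphic sectional and orthogonal Ricci curvatures are both non-negative. We replace this hypothesis by an arbitrary convex lower bound on the pair of curvatures and prove $MCP(K,2n+3)$ with an explicit constant $K$, which may have either sign. The result is uniform as the Reeb field becomes long, it passes to the sub-Riemannian limit, and the constant is optimal for every such bound. In dimension three, the sub-Riemannian structure satisfies $MCP(K,5)$ if and only if the Tanaka-Webster curvature is at least $5K/2$.
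\end{abstract}

\section{Introduction}

The measure contraction property $MCP(K,N)$ of \cite{Oh,St} is a synthetic form of the conditions $\ric\geq K$ and $\dim\leq N$. When $N$ is the dimension of a Riemannian manifold, the best $K$ is the infimum of the Ricci curvature. For Sasakian manifolds of dimension $2n+1$, the natural value of $N$ is $2n+3$. This was found for the Heisenberg group in \cite{Ju}, and $MCP(0,2n+3)$ was extended to curved sub-Riemannian structures in \cite{AgLe,LeLiZe}. Following an observation of Rifford \cite{Ri}, Lee \cite{Le1} proved the same property for the Riemannian metrics in which the Reeb field has length $\e$, although their Ricci curvature is unbounded below as $\e\to\infty$.

In this paper, we determine which $K$ goes with $N=2n+3$. Let $M$ be a complete Sasakian manifold with contact form $\eta$, Reeb field $V$, complex structure $\cJ$ on $\ker\eta$, and Tanaka-Webster curvature $\overline\Rm$. Let $d_\e$ be the Riemannian distance with $|V|=\e$, let $d_\infty$ be the sub-Riemannian distance, and let $\vol$ be the Riemannian volume for $\e=1$. The other Riemannian volumes are constant multiples of $\vol$. For an orthonormal basis $\{v,\cJ v,w_1,\dots,w_{2n-2}\}$ of $\ker\eta$, put
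\[
H(v)=\left<\overline\Rm(\cJ v,v)v,\cJ v\right>,\qquad
\ric^\perp(v)=\sum_{i=1}^{2n-2}\left<\overline\Rm(w_i,v)v,w_i\right>.
\]
The theorem of \cite{Le1} states that $H\geq0$ and $\ric^\perp\geq0$ imply $MCP(0,2n+3)$ for every $\e$. For a continuous concave function $\sigma$ on $[0,4]$, we define
\[
K_\sigma=3\int_0^1t^2\,\sigma\big((3t-2)^2\big)\,dt .
\]

\begin{thm}\label{main}
Let $M$ be a complete Sasakian manifold of dimension $2n+1$, and let $\sigma:[0,4]\to\Real$ be continuous and concave. Assume that
\begin{equation}\label{hyp}
aH(v)+\ric^\perp(v)\geq\sigma(a)
\end{equation}
for all $a$ in $[0,4]$ and all unit vectors $v$ in $\ker\eta$. Then, for each $\e$ in $(0,\infty]$, the space $(M,d_\e,\vol)$ satisfies $MCP(K,2n+3)$ with
\[
K=\min\Big\{K_\sigma,\ \frac{5n-1}{10}\,\e^2\Big\}.
\]
\end{thm}

Concavity is no restriction, since the infimum over $v$ of the left side of (\ref{hyp}) is concave in $a$. If $K_\sigma\leq0$, then $K=K_\sigma$ for all $\e$. Affine functions $\sigma$ give the following.

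\begin{cor}
\begin{enumerate}
\item If $\ric^\perp\geq0$ and $\ric^\perp+4H\geq0$, then $(M,d_\e,\vol)$ satisfies $MCP(0,2n+3)$ for all $\e$ in $(0,\infty]$.
\item If $H\geq k_1$ and $\ric^\perp\geq k_2$, where $k_1,k_2\in\Real$, then Theorem \ref{main} holds with $K_\sigma=\frac25k_1+k_2$.
\end{enumerate}
\end{cor}

Each part contains the theorem of \cite{Le1}. By the second part, positive $k_1$ and $k_2$ give a uniform \emph{positive} synthetic curvature bound along a family of metrics whose Ricci curvature tends to $-\infty$ in the horizontal directions. In two cases Theorem \ref{main} has an exact converse.

\begin{thm}\label{iff}
Let $M$ be a complete Sasakian manifold and let $K\in\Real$. If $n=1$, or if $\overline\Rm$ is parallel for the Tanaka-Webster connection, then the following are equivalent:
\begin{enumerate}
\item $\frac25H+\ric^\perp\geq K$;
\item $(M,d_\e,\vol)$ satisfies $MCP(K,2n+3)$ for all finite $\e$ with $\frac{5n-1}{10}\e^2\geq K$;
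\item $(M,d_\infty,\vol)$ satisfies $MCP(K,2n+3)$.
\end{enumerate}
The implications $(2)\Rightarrow(3)\Rightarrow(1)$ hold on every complete Sasakian manifold.
\end{thm}

One might expect this equivalence to hold in general, as its Riemannian counterpart does. It does not, because $K_\sigma$ is always the best constant.

\begin{thm}\label{sharp}
Let $n\geq2$, let $\sigma$ be any continuous concave function on $[0,4]$, and let $K>K_\sigma$. Then there is a Sasakian structure on $S^{2n+1}$ which satisfies (\ref{hyp}), and for which $MCP(K,2n+3)$ fails for $\e=\infty$ and for all large $\e$.
\end{thm}

The choice $\sigma(a)=K-(a-\frac25)^2$ shows that (1) does not imply (3) in Theorem \ref{iff} for general $M$ with $n\geq2$. The case $K=0$ shows that $K_\sigma\geq0$ is necessary and sufficient for (\ref{hyp}) to imply the conclusion of \cite{Le1}. When $n\geq2$ and $K_\sigma>0$, the dependence on $\e$ in Theorem \ref{main} cannot be dropped (see Section \ref{converse}). We do not claim that the factor $\frac{5n-1}{10}$ is optimal.

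We now describe the closest earlier work. Under separate constant lower bounds on $H$ and $\ric^\perp$, comparison theorems with Sasakian model spaces were proved in \cite{AgLe,LeLi,LeLiZe,BGKT,BaRi}; see also \cite{BMR}. They use model functions different from those of $MCP(K,N)$. For affine $\sigma$ coming from such bounds and $\e=\infty$, Theorem \ref{main} could also be approached through these results. They do not apply to (\ref{hyp}) in general, where the two curvatures may compensate each other. In another direction, Lee \cite{Le2} obtained $MCP(0,N)$ for some $N$ from $H+\ric^\perp\geq0$. That result neither contains nor follows from ours. The combination $\frac25H+\ric^\perp$ appears in the small time asymptotics of \cite{ABR}, so the necessity of (1) in Theorem \ref{iff} is essentially known.

Our proof uses the index form instead of Riccati equations. Index forms were applied to these metrics in \cite{BGKT}, and test fields of mean zero occur in the diameter estimate of \cite{Ni}. The new ingredient is Proposition \ref{test}, where the Jacobi fields of the Heisenberg group are rearranged so as to fit the model of $MCP(K,N)$.

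The paper is organized as follows. Section \ref{wkSa} collects the facts we need. In Section \ref{index}, we bound the Laplacian of the squared distance in terms of test functions, which are described in Section \ref{tests}. Theorem \ref{main} is proved in Section \ref{proofmain}, and Theorems \ref{iff} and \ref{sharp} in Section \ref{converse}. The appendix contains the construction of the test functions.

\section{Weakly Sasakian manifolds}\label{wkSa}

We use the conventions of \cite{Le1}. Thus $d\eta(Y_1,Y_2)=\left<Y_1,\cJ Y_2\right>$, the field $V$ is orthogonal to $\ker\eta$, and $|V|=\e$. The Levi-Civita connection satisfies $\nabla_YV=-\frac{\e^2}{2}\cJ Y$. The Tanaka-Webster connection $\bar\nabla$ does not depend on $\e$. Its curvature is the pull-back of the curvature of the local K\"ahler quotients by the Reeb flow.

Let $\gamma:[0,1]\to M$ be a geodesic of length $d$. The length $\ell$ of the horizontal part of $\dot\gamma$ is constant, and so are
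\[
b=-\frac{\e\ell}{2},\qquad c=\frac{\left<\dot\gamma,V\right>}{2}.
\]
We have $d^2=\ell^2+4c^2/\e^2$. The following is taken from \cite[Section 3]{Le1}.

\begin{prop}\label{frame}
Assume that $\ell>0$. There is an orthonormal frame $v_0,\dots,v_{2n}$ along $\gamma$ with $v_0=V/\e$, $\dot\gamma=\frac{2c}{\e}v_0+\ell v_1$, $v_2=\cJ v_1$, and
\[
\dot v_0=bv_2,\quad \dot v_1=cv_2,\quad \dot v_2=-bv_0-cv_1,\quad \dot v_i=0\quad(i\geq3).
\]
In this frame, the quadratic form $\left<\Rm(\cdot,\dot\gamma)\dot\gamma,\cdot\right>$ is
\[
\bar R+\begin{pmatrix}b^2&bc&0&0\\ bc&c^2&0&0\\0&0&c^2-3b^2&0\\0&0&0&c^2I\end{pmatrix},
\qquad \bar R=\ell^2\left<\overline\Rm(\cdot,v_1)v_1,\cdot\right>.
\]
The vectors $v_0$ and $v_1$ lie in the kernel of $\bar R$.
\end{prop}

For $X<\pi^2$, let $g_X$ be the solution of $g''+Xg=0$ with $g(0)=0$ and $g(1)=1$. Put
\[
G(X)=g_X'(1)=\int_0^1\big(g_X'^2-Xg_X^2\big)\,dt .
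\]
Then $G(X)=\sqrt X\cot\sqrt X$. In particular, $G(X)\leq1-X/3$, and $G(X)\to-\infty$ as $X\to\pi^2$.

The spaces considered here have negligible cut loci. For a point $x_0$ and a Borel set $U$, let $U_t$ be the set of points at time $t$ on the minimizing geodesics from $x_0$ to $U$. Then $MCP(K,N)$ reads
\begin{equation}\label{mcp}
\vol(U_t)\geq\int_U t\,g_{X}(t)^{N-1}d\vol,\qquad X=\frac{K\,d(x_0,\cdot)^2}{N-1},
\end{equation}
for all $t$ in $[0,1]$ and all $U$ on which $X<\pi^2$.

Let $\e<\infty$ and $F=\frac12d_\e(x_0,\cdot)^2$. Let $\gamma(t)=\exp_{x_0}(t\lambda)$ be a minimizing geodesic ending outside the cut locus, and let $J_\e(t)$ be the Jacobian of $\lambda'\mapsto\exp_{x_0}(t\lambda')$ at $\lambda$. Then
\begin{equation}\label{jac}
tJ_\e'(t)/J_\e(t)=\Delta F(\gamma(t)).
\end{equation}
By integrating (\ref{jac}), or by differentiating (\ref{mcp}) at $t=1$, we see that $MCP(K,N)$ is equivalent to
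\begin{equation}\label{lap}
\Delta F\leq1+(N-1)G(X)
\end{equation}
outside the cut locus. It is enough to check (\ref{lap}) along geodesics with $\ell>0$, since the others fill a null set.

Finally, $d_\e\to d_\infty$ locally uniformly as $\e\to\infty$, and $MCP(K,N)$ is preserved under pointed measured Gromov-Hausdorff limits \cite[Section 6]{Oh}. Hence $MCP(K,N)$ for a sequence $\e\to\infty$ implies $MCP(K,N)$ for $d_\infty$.

\section{On the index form and measure contraction}\label{index}

Let $\e<\infty$. Let $\gamma$ be a minimizing geodesic from $x_0$ with $\ell>0$ which ends outside the cut locus. We write $H$ and $\ric^\perp$ for the values of these functions at $v_1(t)$. Put $\mathbf b=(b,c)$ and $L=2|\mathbf b|$.

Consider a field $Y=\xi_0v_0+\xi_1v_1+yv_2+w$ with $Y(0)=0$. Here $w$ lies in the span of $v_3,\dots,v_{2n}$, and we write $\xi=(\xi_0,\xi_1)$. By Proposition \ref{frame},
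\[
\frac{DY}{dt}=(\xi_0'-by)v_0+(\xi_1'-cy)v_1+(y'+\mathbf b\cdot\xi)v_2+w'.
\]
After one integration by parts, the index form of $Y$ becomes
\[
\begin{split}
&2y(1)\,\mathbf b\cdot\xi(1)+\int_0^1|\xi'-2y\mathbf b|^2dt\\
&\qquad+\int_0^1\Big(y'^2-4c^2y^2+|w'|^2-c^2|w|^2-\bar R(yv_2+w)\Big)dt .
\end{split}
\]
By the index lemma, $\nabla^2F(Y(1),Y(1))$ is the minimum of this expression among fields with the given value at $t=1$. Minimizing over $\xi$ replaces the first integral by
\begin{equation}\label{penalty}
\Big|\xi(1)-2\mathbf b\int_0^1y\,dt\Big|^2 .
\end{equation}

We compute $\Delta F$ in the orthonormal basis
\begin{equation}\label{basis}
\frac{\dot\gamma}{d},\qquad u=\frac{bv_0+cv_1}{|\mathbf b|},\qquad v_2,\dots,v_{2n}.
\end{equation}
The boundary term vanishes for each of these vectors, and the first vector contributes $1$. Let
\[
\cE(y)=\int_0^1\big(y'^2-(4c^2+\ell^2H)y^2\big)\,dt .
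\]

\begin{prop}\label{trace}
Let $f,f_1,g$ be Lipschitz functions on $[0,1]$ which vanish at $0$ and equal $1$ at $1$. Assume that $\int_0^1f=0$ and $\int_0^1f_1\neq0$. Then
\[
\begin{split}
\Delta F(\gamma(1))\leq{}&1+\max\{\cE(f),\,1+\cE(f_1)\}\\
&+\int_0^1\Big((2n-2)(g'^2-c^2g^2)-\ell^2\ric^\perp g^2\Big)dt .
\end{split}
\]
\end{prop}

\begin{proof}
The fields $gv_i$ with $i\geq3$ give the last integral. It remains to treat $v_2$ and $u$, for which we take $w=0$. Let $\psi=(f_1-f)/\int_0^1f_1$, so that $\psi(0)=\psi(1)=0$ and $\int_0^1\psi=1$. Write $\cE(f+\alpha\psi)=A+2B\alpha+C\alpha^2$. The index form is positive on non-zero fields vanishing at both ends, so $C+L^2>0$ by (\ref{penalty}).

Take $y=f+\alpha\psi$ for $v_2$ and $y=\alpha'\psi$ for $u$. The two Hessians add up to at most
\[
\begin{split}
&\min_\alpha\big(A+2B\alpha+(C+L^2)\alpha^2\big)+\min_{\alpha'}\big(C\alpha'^2+(1-L\alpha')^2\big)\\
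&\qquad=A+\frac{C-B^2}{C+L^2}.
\end{split}
\]
If $C\leq B^2$, this is at most $A=\cE(f)$. Otherwise $C>0$, and it is at most $1+A-B^2/C\leq1+\cE(f_1)$.
\end{proof}

\section{The test functions}\label{tests}

The following proposition concerns functions of one variable only.

\begin{prop}\label{test}
Let $X<\pi^2$ and $g=g_X$. There are Lipschitz functions $f$ and $f_1$ on $[0,1]$, with $|f|,|f_1|\leq2g$ and $f(1)=f_1(1)=1$, such that
\begin{enumerate}
\item $\int_0^1f=0$ and $\int_0^1f_1>0$;
\item $\int_0^1f'^2\leq4\int_0^1g'^2$ and $1+\int_0^1f_1'^2\leq4\int_0^1g'^2$;
\item for every continuous concave $\sigma$ on $[0,4]$,
\[
\int_0^1\sigma(f^2/g^2)\,g^2\geq K_\sigma\int_0^1g^2,
\]
and the same holds for $f_1$.
\end{enumerate}
\end{prop}

Applying (3) to $\sigma(a)=\pm a$, we obtain
\begin{equation}\label{mean}
\int_0^1f^2=\int_0^1f_1^2=\frac25\int_0^1g^2 .
\end{equation}

The case $X=0$ is that of the Heisenberg group, and it already gives Theorem \ref{main} for $K_\sigma=0$. Here $g=t$, and we take
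\[
f=t(3t-2),\qquad f_1=t\max\{3t-2,\tfrac12\}.
\]
Then $\int_0^1f'^2=4$ and $\int_0^1f_1'^2=\frac{163}{72}<3$. For $f$, equality holds in (3). For $f_1$, (3) follows from Jensen's inequality, because the mean of $(3t-2)^2$ on $[0,\frac56]$ with respect to $t^2dt$ is $\frac14$. The case $X\neq0$ is treated in the appendix.

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $\e<\infty$ and let $\gamma$ be as in Section \ref{index}. We only use that (\ref{hyp}) holds for the vectors $v_1(t)$, and that $K\leq\min\{K_\sigma,\frac{5n-1}{10}\e^2\}$. Put $X=Kd^2/(2n+2)$ and assume first that $X<\pi^2$. Take $f,f_1,g$ from Proposition \ref{test}, and let $m=\int_0^1g^2$.

By (\ref{hyp}) with $a=f^2/g^2$ and by Proposition \ref{test}(3),
\[
\int_0^1\big(Hf^2+\ric^\perp g^2\big)\geq\int_0^1\sigma(f^2/g^2)g^2\geq K_\sigma m .
\]
The same holds for $f_1$. We insert this, Proposition \ref{test}(2), and (\ref{mean}) into Proposition \ref{trace}. Either term of the maximum gives
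\[
\Delta F(\gamma(1))\leq1+(2n+2)\int_0^1g'^2-\Big(K_\sigma\ell^2+\big(2n-\tfrac25\big)c^2\Big)m .
\]
Since $(2n-\frac25)c^2=\frac{5n-1}{10}\e^2(d^2-\ell^2)$, the coefficient of $m$ in parentheses is at least $Kd^2=(2n+2)X$. Therefore
\[
\Delta F(\gamma(1))\leq1+(2n+2)G(X).
\]

The case $X\geq\pi^2$ does not occur. Otherwise this estimate, applied to initial segments of $\gamma$, would force $\Delta F\to-\infty$ at a point where $F$ is smooth. This proves (\ref{lap}) with $N=2n+3$, and hence the theorem for finite $\e$. The case $\e=\infty$ follows by passing to the limit. \qed

\section{Proofs of Theorems \ref{iff} and \ref{sharp}}\label{converse}

Both theorems rest on the following necessary condition.

\begin{prop}\label{nec}
Let $\gamma:[0,1]\to M$ be a horizontal geodesic of length $\ell$ which is minimizing for $d_1$, even when slightly prolonged. Assume that $|\overline\Rm|\leq B$ along $\gamma$, and that $B\ell^2\leq1$ and $K\ell^2\leq1$. If $(M,d_\infty,\vol)$ satisfies $MCP(K,2n+3)$, then
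\[
3\int_0^1t^2\big((3t-2)^2H+\ric^\perp\big)\,dt\geq K-C_nB^2\ell^2,
\]
where $C_n$ depends only on $n$.
\end{prop}

\begin{proof}
Since $\gamma$ is horizontal, its prolongation is minimizing for all $\e$ in $[1,\infty]$. We have $c=0$ and $L=\e\ell$. Let $\e\to\infty$ in the index formula of Section \ref{index}, using the basis (\ref{basis}).

The form $\int_0^1\big(y'^2+|w'|^2-\bar R(yv_2+w)\big)$ is coercive on fields vanishing at $0$, because $B\ell^2\leq1<\pi^2/4$. So the contribution of $u$ lies between $0$ and $O(L^{-2})$. For $i\geq2$, the contribution of $v_i$ converges to the minimum of this form under the constraint $\int_0^1y=0$.

If $\bar R=0$, the constrained minimizers are $t(3t-2)v_2$ and $tv_i$, with values $4$ and $1$. In general, write a competitor as $Y_0+Y_1$, where $Y_0$ is this flat minimizer. The kinetic term has no cross term, and the terms containing $Y_1$ have minimum $O(B^2\ell^4)$. Hence
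\begin{equation}\label{limit}
\lim_{\e\to\infty}\Delta F(\gamma(1))=2n+3-\ell^2\int_0^1t^2\big((3t-2)^2H+\ric^\perp\big)dt+O(B^2\ell^4).
\end{equation}

We now regard the exponential maps as defined on covectors. The initial covector $\lambda$ of $\gamma$ does not depend on $\e$, and the Hamiltonian is affine in $\e^{-2}$. So $J_\e(t)$ is smooth in $(\e^{-2},t)$ up to $\e^{-2}=0$.

Contact structures have no non-trivial abnormal geodesics. Therefore $\gamma(1)$, being an interior point of a minimizer, lies outside the sub-Riemannian cut locus. This means that $J_\infty(1)\neq0$ and that the covectors near $\lambda$ generate the unique minimizers to the points near $\gamma(1)$; see \cite[Chapters 8 and 11]{ABB}. Apply (\ref{mcp}) to small neighbourhoods of $\gamma(1)$ and differentiate at $t=1$. This gives
\[
\frac{J_\infty'(1)}{J_\infty(1)}\leq1+(2n+2)\,G\Big(\frac{K\ell^2}{2n+2}\Big)\leq2n+3-\frac{K\ell^2}{3}.
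\]
By (\ref{jac}), the left side equals (\ref{limit}), and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
We saw in Section \ref{wkSa} that (2) implies (3). Proposition \ref{nec}, applied to shorter and shorter geodesics in a given horizontal direction, shows that (3) implies (1).

Assume (1). If $n=1$, apply Theorem \ref{main} with $\sigma(a)=\frac52Ka$. Suppose instead that $\bar\nabla\overline\Rm=0$. Along a geodesic we have $\bar\nabla_{\dot\gamma}v_1=2c\cJ v_1$. Both $H$ and $\ric^\perp$ are invariant under the rotations $e^{s\cJ}$, so $H(v_1)$ and $\ric^\perp(v_1)$ are constant. The argument of Section \ref{proofmain} then applies to this geodesic with $\sigma(a)=aH(v_1)+\ric^\perp(v_1)$, for which $K_\sigma\geq K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We change the Fubini-Study metric near a short geodesic. The cut-off is the logarithmic one familiar from Gromov's local flexibility lemma (see \cite{BaHa}).

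Fix $\theta>0$ with $K_\sigma+2\theta<K$. Choose a smooth concave function $\tilde\sigma$ on $\Real$ with $\sigma+\theta\leq\tilde\sigma\leq\sigma+2\theta$ on $[0,4]$. For $t$ in $[-1,2]$, let $a\mapsto ak(t)+\rho(t)$ be its tangent line at $a=(3t-2)^2$. Then
\begin{equation}\label{tangent}
\begin{gathered}
ak(t)+\rho(t)\geq\sigma(a)+\theta\quad\text{for }a\in[0,4],\\
3\int_0^1t^2\big((3t-2)^2k+\rho\big)dt\leq K_\sigma+2\theta .
\end{gathered}
\end{equation}

Put $\beta=\rho/(n-1)$, and write the points of $\mathbb C^n$ as $(z_1,z')$. Let $\cR_t$ be the algebraic K\"ahler curvature tensor whose holomorphic sectional curvature is the quartic form
\[
k(t)|z_1|^4+4\beta(t)|z_1|^2|z'|^2+\Lambda|z'|^4 .
\]
Its Ricci eigenvalues are $k+\rho$ and $\beta+n\Lambda/2$. On a unit vector with $|z'|^2=s$, we therefore have
\[
\begin{split}
H&=k(1-s)^2+4\beta s(1-s)+\Lambda s^2\geq k-O(\Lambda^{-1}),\\
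\ric^\perp&=\rho+s(1-s)(\Lambda+k-4\beta)+(n-2)s(\Lambda/2-\beta).
\end{split}
\]
Fix $\Lambda$ large. Then every $\cR_t$ satisfies (\ref{hyp}) with margin $\theta/2$, and so does the tensor $\cR^*$ of constant holomorphic sectional curvature $\Lambda$. Since (\ref{hyp}) is a convex condition, the same is true of their convex combinations.

Give $\mathbb{CP}^n$ the Fubini-Study metric with curvature $\cR^*$. Use affine coordinates in which the metric is Euclidean up to $O(|z|^2)$. Write $z_1=x_1+iy_1$ and $y=(y_1,z')$. The $x_1$-axis $\{y=0\}$ is a geodesic.

Let $0\leq\chi_0\leq1$ be supported in $(-1,2)$ and equal to $1$ on $[0,1]$. For $\varrho>0$, let $0\leq\chi\leq1$ be equal to $1$ near $0$ and vanish on $[\varrho,\infty)$, with $|x^j\chi^{(j)}(x)|\leq\varrho$ for $1\leq j\leq4$. A slowly varying function of $\log x$ has these properties. For small $l>0$, add to the K\"ahler potential the function
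\[
\Phi=\chi(|y|)\,\chi_0(x_1/l)\Big(A_1(x_1/l)\,y_1^4+A_2(x_1/l)\,y_1^2|z'|^2\Big).
\]

The parts of bidegree $(2,2)$ of $y_1^4$ and $y_1^2|z'|^2$ are $\frac38|z_1|^4$ and $\frac12|z_1|^2|z'|^2$. The quartic form of $\cR_t-\cR^*$ is a combination of these two. So we can choose $A_1(t)$ and $A_2(t)$ such that the term $-\partial_i\partial_{\bar j}\partial_k\partial_{\bar l}$ of the curvature formula, applied to $A_1y_1^4+A_2y_1^2|z'|^2$ with $t$ frozen, yields $\cR_t-\cR^*$.

Let $\varrho\to0$ with $l$ fixed. Then $\Phi\to0$ in $C^3$, and every fourth derivative which falls at least once on $\chi$ or on a function of $x_1/l$ tends to zero uniformly. On the support of $\Phi$, the new curvature tensor is therefore
\[
(1-\chi\chi_0)\cR^*+\chi\chi_0\cR_{x_1/l}+O(l^2)+o(1).
\]
Taking $l$ small, and then $\varrho$ small depending on $l$, we get a K\"ahler metric which satisfies (\ref{hyp}) everywhere. Its curvature is bounded by a constant $B$ independent of $l$, and it is $C^0$-close to the Fubini-Study metric. By Cheeger's lemma \cite{Ch}, its injectivity radius is bounded below independently of $l$.

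The $1$-jet of the metric along the $x_1$-axis is unchanged. So, for small $l$, the segment $0\leq x_1\leq l$ is a geodesic which is minimizing even when prolonged. Parametrize it by $[0,1]$ with constant speed. Along it, $H=k(t)+O(l^2)$ and $\ric^\perp=\rho(t)+O(l^2)$.

Add the appropriate multiple of $d^c\Phi$ to the standard contact form of the Hopf bundle. This gives a Sasakian structure on $S^{2n+1}$ over the new metric. The horizontal lift of the segment satisfies the assumptions of Proposition \ref{nec}. If $MCP(K,2n+3)$ held for $d_\infty$, then (\ref{tangent}) would give $K\leq K_\sigma+2\theta+O(l^2)$, which is false for small $l$. So the property fails for $d_\infty$, and hence for all large $\e$.
\end{proof}

Finally, we show that $K$ cannot be replaced by $K_\sigma$ for all $\e$ when $n\geq2$. Take the standard sphere with $H=1$ and $\ric^\perp=\frac{n-1}2$, so that $K_\sigma=\frac{5n-1}{10}$ for $\sigma(a)=a+\frac{n-1}{2}$. The metric with $\e=1$ is round of radius $2$. For $\e^2=\frac12$, the metric is at least $\e^2$ times the round one, with equality along the Reeb orbits. These orbits are therefore minimizing up to length $2\pi\e$. Along them,
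\[
\Delta F=1+2nG(\e^2d^2/4)\longrightarrow1\qquad\text{as } d\to2\pi\e .
\]
With $K=K_\sigma$, the right side of (\ref{lap}) tends to $1+(2n+2)G\big(\frac{(5n-1)\pi^2}{10(n+1)}\big)$, which is less than $1$. So (\ref{lap}) fails.

\section{Appendix}

In this appendix, we prove Proposition \ref{test} for $X\neq0$. The notation is independent of the geometric sections.

Let $\kappa=\pm1$ be the sign of $X$ and let $r=\sqrt{|X|}$. Let $h(t)=\sin t$ if $\kappa=1$ and $h(t)=\sinh t$ if $\kappa=-1$, so that $g(t)=h(rt)/h(r)$. Define
\[
z(t)=\Big(3\int_0^th^2\Big)^{1/3},\qquad Z=z(r),\qquad \tau=z/Z .
\]
We regard
\[
P=\frac{dz}{dt}=\frac{h^2}{z^2},\qquad Q=P^2,\qquad \mu=\frac{DP}{P},\qquad\text{where } D=z\frac{d}{dz},
\]
as functions of $z$. In integrals over $\tau\in[0,1]$, they are evaluated at $z=Z\tau$.

\subsection{The function $P$}

We have $P=1-\kappa z^2/5+O(z^4)$, $h=zP^{1/2}$, and $h'=P^{3/2}(1+\mu/2)$. The equations $h'^2+\kappa h^2=1$ and $h''=-\kappa h$ become
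\begin{equation}\label{ode}
\kappa z^2=P^{-1}-Q(1+\mu/2)^2,\qquad D\mu=2-\mu-\mu^2-2P^{-3}.
\end{equation}
Put
\[
\Gamma=\tfrac12\big(P^{5/2}(1-\mu)+P^{-1/2}\big),\qquad \Theta=Q(1+\mu)-P^{-1/2}.
\]

\begin{lem}\label{P}
We have $1-Q^{-1}\leq\mu\leq1$, and $(Q-1)/z^2$ is non-decreasing. Moreover:
\begin{enumerate}
\item if $\kappa=-1$, then $\mu\geq0$,
\[
\tfrac25z^2\leq Q-1\leq\tfrac49z^2,\qquad \Gamma\leq1+\tfrac1{45}z^2,\qquad \Theta\geq2(Q-1);
\]
\item if $\kappa=1$, then $\mu\leq0$,
\[
0.355z^2\leq1-Q\leq\tfrac25z^2,\qquad \Gamma\geq1,\qquad -\Theta\geq2(1-Q).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use the following principle. Suppose that $u$ is bounded near $z=0$ and $Du+Au\geq0$, where $A$ is continuous and $A(0)>0$. Then $u\geq0$, as one sees by multiplying by $\exp\int A\,dz/z$.

By (\ref{ode}), with $x=1/P$, the three functions below satisfy equations $Du+Au=E$ with $A(0)>0$:
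\[
\begin{array}{ll}
u=1-\mu, & E=2x^3,\\
u=\mu-1+x^2, & E=x^2(1-x)^2,\\
u=2-2x-\mu, & E=2(1-x)^2(2+x).
\end{array}
\]
In each case $E$ is obtained by substituting in $Du$ the value of $\mu$ at which $u=0$. Hence all three functions are non-negative.

The second one gives $D(Q-1)\geq2(Q-1)$, which is the stated monotonicity. The limit of $(Q-1)/z^2$ at $0$ is $-2\kappa/5$. For $\kappa=-1$, its limit as $t\to\infty$ is $4/9$. For $\kappa=1$, its limit as $t\to\pi$ is $-(3\pi/2)^{-2/3}<-0.355$. This gives the bounds on $Q$. The sign of $\mu$ follows from $1-x^2\leq\mu\leq2-2x$.

Let $\kappa=-1$ and $p=P^{1/2}\geq1$. From $1-\mu\leq Q^{-1}$, we get $\Theta\geq2Q-1-p^{-1}\geq2(Q-1)$ and
\[
\Gamma-1\leq\frac{(p-1)^2}{2p}\leq\frac{p^4-1}{20}\leq\frac{z^2}{45}.
\]
The middle inequality uses $5(p-1)\leq p(p+1)$ and $p^2+1\geq2$.

Let $\kappa=1$ and $y=P^{-1/2}$, which increases from $1$. Where $y\geq2$, we have $\Gamma\geq y/2\geq1$ and $-\Theta\geq y-Q\geq2(1-Q)$. Where $y\leq2$, consider
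\[
u=2y^5(\Gamma-1)=1-2y^5+y^6-\mu .
\]
It satisfies $Du+Au=E$ with $A(0)=3$ and
\[
\begin{split}
E&=y^5(-1+2y-6y^5+7y^6-2y^7)\\
&=y^5(y-1)^2\big(y^3(2-y)(2y+1)+y^2-1\big)\geq0 .
\end{split}
\]
So $\Gamma\geq1$. This means $-Q\mu\geq2y-y^2-Q$, and hence $-\Theta\geq3y-y^2-2Q\geq2(1-Q)$.
\end{proof}

\subsection{An identity for the energy}

Call a Lipschitz function $\phi:[0,1]\to[-2,1]$ \emph{admissible} if $\phi(1)=1$ and
\[
3\int_0^1\sigma(\phi^2)\tau^2d\tau\geq K_\sigma
\]
for all continuous concave $\sigma$. We look for $f$ and $f_1$ of the form $g(t)\phi(\tau(rt))$ with $\phi$ admissible. Since $h^2dt=z^2dz$, property (3) of Proposition \ref{test} is then automatic.

For such $\phi$, we have $\int_0^rh^2\phi^2dt=\frac25\cdot\frac{Z^3}3$. Integrating by parts, we find
\begin{equation}\label{energy}
4\int_0^rh'^2dt-\int_0^r\Big(\frac{d(h\phi)}{dt}\Big)^2dt=Z\Big(T-\int_0^1Q\tau^2\phi'^2d\tau\Big),
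\end{equation}
where $T=3Q(1+\mu/2)+\frac65\kappa z^2$ is evaluated at $z=Z$.

Write $\phi=3\tau-2+\delta$, and introduce the signed measure
\[
d\nu=\tfrac12\tau(1-\tau)\mu P^{-1/2}d\tau,\qquad S=\nu([0,1]).
\]
Integration by parts gives $\int_0^1\tau(3\tau-2)P^{-1/2}d\tau=-S$. Since $h\,dt=Z^2\tau P^{-1/2}d\tau$, the condition $\int_0^rh\phi\,dt=0$ is equivalent to
\begin{equation}\label{constraint}
\int_0^1\tau\delta P^{-1/2}d\tau=S .
\end{equation}

Next, let $\Psi(z)=9\int_0^zQ(s)s^2ds-z^3T(z)$. By (\ref{ode}),
\[
\Psi'=3z^2\big(Q(1-\mu)-P^{-1}\big),\qquad \Psi''=6z\mu P^{-1/2}\Gamma .
\]
Taylor's formula gives $9\int_0^1Q\tau^2d\tau-T=12\int\Gamma\,d\nu$. We also have
\[
6\int_0^1Q\tau^2\delta'\,d\tau=-12\int_0^1\tau\delta\,Q(1+\mu)\,d\tau .
\]
Therefore, if (\ref{constraint}) holds, then
\begin{equation}\label{excess}
\begin{split}
&\int_0^1Q\tau^2\phi'^2d\tau-T\\
&\qquad=12\int(\Gamma-1)\,d\nu-12\int_0^1\tau\delta\,\Theta\,d\tau+\int_0^1Q\tau^2\delta'^2d\tau .
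\end{split}
\end{equation}
To construct $f$, it remains to find an admissible $\phi$ which satisfies (\ref{constraint}) and makes (\ref{excess}) non-positive.

\subsection{The function $f$ for $X<0$}

For $0\leq s<1$, let $\phi=3\xi-2$, where $\xi\in[0,1]$ is defined by
\[
\tau^3=\xi^3\big(1-s(1-\xi)\big).
\]
Then $\delta=3(\xi-\tau)\geq0$.

\smallskip
\emph{Admissibility.} We have $3\tau^2d\tau=\big(3\xi^2+s(4\xi^3-3\xi^2)\big)d\xi$. For smooth concave $\sigma$, two integrations by parts give
\[
\int_0^1(4\xi^3-3\xi^2)\sigma(\phi^2)\,d\xi=18\int_0^1\big(\xi^2(1-\xi)\big)^2\phi\,\sigma''(\phi^2)\,d\xi .
\]
Here $27\xi^2(1-\xi)=4-3\phi^2-\phi^3$, which is larger at $-\phi$ than at $\phi$ when $0<\phi\leq1$. So the right side is non-negative. By approximation, $\phi$ is admissible.

\smallskip
\emph{Choice of $s$.} For $s=0$, we have $\int_0^rh\phi\,dt=-Z^2S\leq0$. Let $\lambda=\sinh^2(r/2)$ and $\theta=\sinh(t/2)/\sinh(r/2)$. Then
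\[
h\,dt=4\lambda\theta\,d\theta,\qquad h^2dt=8\lambda^{3/2}\theta^2\sqrt{1+\lambda\theta^2}\,d\theta .
\]
In particular, $\int_0^rh(3\theta-2)\,dt=0$ and $Z^2\geq4\lambda$.

For $s=3\lambda/(4+3\lambda)$, the probability measure $3\tau^2d\tau$ is proportional to $\xi^2(1+\lambda\xi)d\xi$. It is also proportional to $\theta^2\sqrt{1+\lambda\theta^2}\,d\theta$. The ratio $(1+\lambda x)/\sqrt{1+\lambda x^2}$ increases on $[0,1]$, so $\xi\geq\theta$ and $\int_0^rh\phi\,dt\geq0$. By continuity, (\ref{constraint}) holds for some
\begin{equation}\label{s}
0\leq s\leq\frac{3\lambda}{4+3\lambda}\leq\frac{3Z^2}{16+3Z^2}.
\end{equation}

\smallskip
\emph{Estimates.} We have $\tau^2\geq\xi^2(1-s(1-\xi))$ and $\tau^4\leq\xi^4(1-s(1-\xi))$. Integration by parts and $P\geq1$ give
\[
\begin{gathered}
S\leq\int_0^1\tau\delta\,d\tau=\frac32\int_0^1(\xi^2-\tau^2)\,d\xi\leq\frac s8,\\
\int_0^1\tau^3\delta\,d\tau=\frac34\int_0^1(\xi^4-\tau^4)\,d\xi\geq\frac s{40}.
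\end{gathered}
\]
Moreover,
\[
\tau\delta'=\delta-\frac{3s\xi^2}{3(1-s)+4s\xi}.
\]
Both terms on the right lie in $[0,s]$, since $\delta\leq3s\xi(1-\xi)$ and the denominator is at least $3\xi$. So $|\tau\delta'|\leq s$. By Lemma \ref{P} and (\ref{s}),
\[
\int_0^1Q\tau^2\delta'^2d\tau\leq s^2\Big(1+\frac4{27}Z^2\Big)\leq\frac3{16}sZ^2 .
\]
Lemma \ref{P} also gives $\nu\geq0$, $\Gamma-1\leq Z^2/45$, and $\Theta\geq\frac45Z^2\tau^2$. Hence (\ref{excess}) is at most
\[
sZ^2\Big(\frac1{30}-\frac6{25}+\frac3{16}\Big)\leq0 .
\]

\subsection{The function $f$ for $X>0$}

For $0\leq\beta\leq6$, define $\phi\in[-2,1]$ by
\[
27\tau^3=(\phi+2)^3+\beta\max\{1-\phi^2,0\}.
\]
On $(-1,1)$, the right side has derivative $N=3(\phi+2)^2-2\beta\phi\geq3$. So $\phi$ is an increasing Lipschitz function of $\tau$. We have $\delta\leq0$, and $\delta=0$ for $\tau\leq\frac13$. The added term is even in $\phi$, so the distribution of $|\phi|$ under $3\tau^2d\tau$ does not depend on $\beta$. Hence $\phi$ is admissible.

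\smallskip
\emph{Choice of $\beta$.} For $\beta=0$, we have $\int_0^rh\phi\,dt=-Z^2S\geq0$. Now let $\beta=6$. For $x$ in $[0,1]$, let $t_\pm$ and $\tau_\pm$ be the points where $\phi=\pm x$. Then $27\tau_\pm^3=14\pm(12x+x^3)$, and so $1-\tau_+^3\leq\min\{\tau_-^3,\frac12\}$.

As a function of $\int_0^th^2\in[0,\pi/2]$, $h=\sin t$ is symmetric about $\pi/4$ and increasing on $[0,\pi/4]$. Hence, for $q\leq\frac12$, the value of $h$ at $\tau^3=1-q$ is at least its value at $\tau^3=q$. Since $h\,dt$ is a constant multiple of $d(\tau^3)/h$, we get $\int_{t_+}^rh\leq\int_0^{t_-}h$. Therefore
\[
\int_0^rh\phi\,dt\leq\int_0^1\Big(\int_{t_+}^rh-\int_0^{t_-}h\Big)dx\leq0 .
\]
By continuity, (\ref{constraint}) holds for some $\beta$ in $[0,6]$.

\smallskip
\emph{Estimates.} On $\tau\geq\frac13$, put $y=3\tau$, $w=\phi+2$, and $e=1-\phi^2$. Then $y$ and $w$ range over $[1,3]$, $y^3=w^3+\beta e$, and $|\delta|=y-w$. Convexity and concavity of powers give
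\begin{equation}\label{powers}
y^4-w^4\geq\frac43\beta ew,\qquad \frac{2\beta e}{3y}\leq y^2-w^2\leq\frac{2\beta e}{3w}.
\end{equation}
The first inequality yields
\[
\int_0^1\tau^3|\delta|\,d\tau=\frac1{324}\int_1^3(y^4-w^4)\,dw\geq\frac{8\beta}{729}.
\]
By Lemma \ref{P}, the first term on the right of (\ref{excess}) is non-positive, and
\[
12\int_0^1\tau\delta\,\Theta\,d\tau\geq24\cdot0.355\cdot\frac8{729}\,\beta Z^2\geq0.093\,\beta Z^2 .
\]
So it is enough to prove that
\begin{equation}\label{goal}
I:=\int_0^1Q\tau^2\delta'^2d\tau\leq0.093\,\beta Z^2 .
\end{equation}

Since $dy/dw=N/(3y^2)$, a change of variables gives
\[
I=\frac19\int_1^3Q\,\frac{(3y^2-N)^2}{N}\,dw .
\]
By (\ref{powers}), $3y^2-N$ lies between $2\beta\phi$ and $2\beta(2-3/w)$. Hence
\[
I\leq\frac49\beta^2\int_1^3\frac{Q\,m}{N}\,dw,\qquad
m=\begin{cases}\max\{(2-w)^2,\frac14\},&1\leq w\leq2,\\ (2-3/w)^2,&2<w\leq3.\end{cases}
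\]
On $[2,3]$, we have $N\geq12$. On $[1,2]$, we have $N\geq3w^2$ and $\beta/N\leq\frac12$. The integrals we need are
\[
\begin{gathered}
\int_1^2m=\frac5{12},\qquad \int_1^2\frac m{w^2}=\frac{15}8-4\ln\frac32<0.2532,\\
\int_2^3m=\frac{11}2-12\ln\frac32<0.6345 .
\end{gathered}
\]

Suppose that $Z^2\geq2$. Then $Q\leq1-0.71\tau^2$. So $Q\leq0.922$ for $w\geq1$ and $Q\leq0.685$ for $w\geq2$. It follows that
\[
I\leq\frac29\beta\Big(0.922\cdot\frac5{12}+0.685\cdot0.6345\Big)\leq0.183\,\beta,
\]
which proves (\ref{goal}).

Suppose that $Z^2\leq2$. Using $Q\leq1$, we obtain
\[
I\leq\frac49\beta^2\Big(\frac{0.2532}3+\frac{0.6345}{12}\Big)\leq0.062\,\beta^2 .
\]
It remains to show that $\beta\leq1.5Z^2$. We have $y^3\leq14+12\phi+\phi^3$. By (\ref{powers}) and Jensen's inequality for the probability measure $\frac34e\,dw$,
\[
\begin{split}
|S|&\geq\int_0^1\tau|\delta|\,d\tau=\frac1{18}\int_1^3(y^2-w^2)\,dw\\
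&\geq\frac\beta{27}\int_1^3\frac ey\,dw\geq\frac{4\beta}{81\cdot14^{1/3}}\geq\frac\beta{49}.
\end{split}
\]
On the other hand, $1\leq P^{-1/2}\leq(1-\frac25z^2)^{-1/4}\leq1+\frac14z^2$ for $z^2\leq2$, by convexity in $z^2$. Hence
\[
|S|=\int_0^1\tau(3\tau-2)(P^{-1/2}-1)\,d\tau\leq\frac{Z^2}4\int_{2/3}^1\tau^3(3\tau-2)\,d\tau\leq0.03Z^2 .
\]
So $\beta\leq1.47Z^2$, and (\ref{goal}) follows.

\subsection{The function $f_1$}

For both signs of $X$, take $\phi=\max\{3\tau-2,\frac12\}$. It is positive, and it is admissible by Section \ref{tests}. By (\ref{energy}) and rescaling, the inequality $1+\int_0^1f_1'^2\leq4\int_0^1g'^2$ is equivalent to
\begin{equation}\label{last}
\frac{h(r)^2}{rZ}+9\int_{5/6}^1Q\tau^2d\tau\leq T .
\end{equation}

Let $q=Q(Z)$. By Lemma \ref{P}, $Q(Z\tau)\leq1+\tau^2(q-1)$. So the second term of (\ref{last}) is at most $0.19+1.08q$. By Jensen's inequality,
\[
\frac rZ=\int_0^1Q^{-1/2}d\tau\geq\Big(\frac{q+2}3\Big)^{-1/2}.
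\]
So the first term, which equals $Z\sqrt q/r$, is at most $(q+1)/\sqrt3\leq0.58(q+1)$. The left side of (\ref{last}) is therefore at most $0.77+1.66q$.

If $\kappa=1$, then $q\leq1$, and Lemma \ref{P} gives
\[
T\geq3q+\tfrac32(q-1)+3(1-q)=1.5+1.5q\geq0.77+1.66q .
\]
If $\kappa=-1$, then $0\leq\mu\leq1$, and the first equation in (\ref{ode}) gives
\[
T=q\big(1.8+0.3\mu(1-\mu)\big)+1.2q^{-1/2}\geq1.8q+1.2q^{-1/2}.
\]
By the inequality of arithmetic and geometric means,
\[
0.14q+1.2q^{-1/2}\geq3(0.14\cdot0.36)^{1/3}>1 .
\]
So (\ref{last}) holds in both cases. This completes the proof of Proposition \ref{test}. \qed

\end{document}
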